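\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ro}{R^{\mathrm{out}}}
\newcommand{\zz}{\mathbf z}
\newcommand{\cc}{\mathbf c}

\title[Degenerating Dirac resolvent and determinant]{The Dirac resolvent and determinant on degenerating surfaces with arbitrary spin structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

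\begin{abstract}
We describe the resolvent and the regularized determinant of the Dirac operator on a closed surface when several geodesics, of lengths $2\pi t_j$, are pinched at independent rates. The spin structure is arbitrary, so the limit operator may have continuous spectrum. Up to an explicit factor, the determinant is a polynomial in the powers $t_j^{-2i\lambda}$ attached to the curves with trivial spin structure. Its coefficients are holomorphic in the spectral parameter $\lambda$ and smooth up to the degenerate surface, and it is the denominator of the resolvent. We deduce an exact equation for the accumulating eigenvalues, and a complete expansion of the spin Selberg zeta function in the whole complex plane. For non-trivial spin structures, the logarithmic terms allowed by earlier results do not occur.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context and Motivation}
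Let $X$ be a closed connected oriented surface with a fixed spin structure. Let $\gamma$ be the union of $N\geq1$ simple closed curves $\gamma_1,\dots,\gamma_N$ with disjoint collars $(-a,a)_x\times(\RR/2\pi\ZZ)_y$. Consider a parameter space $P=[0,1)^d\times(-1,1)^{d'}$, with interior $P^\circ$. By a \emph{pinching process} we mean a family of metrics $(g_p)_{p\in P}$ on $X\setminus\gamma$, smooth up to the boundary of $P$, such that on the collar of $\gamma_j$
\begin{equation}\label{metric}
g_p=\frac{dx^2}{x^2+t_j^2}+(x^2+t_j^2)\,dy^2 .
\end{equation}
Here $t_j=t_j(p)\geq0$ vanishes at $p=0$ and is positive on $P^\circ$. Only $t_j^2$ has to be smooth. Thus we allow $t_1=\dots=t_N=p\in[0,1)$, which is the setting of Anghel \cite{An}, and also $t_j=\sqrt{p_j}$. For $p\in P^\circ$, the curve $\gamma_j$ is a geodesic of length $\ell_j=2\pi t_j$ in the closed surface $(X,g_p)$. The limit $(X\setminus\gamma,g_0)$ is complete, with $2N$ cusps.

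Denote by $D_p$ the Dirac operator of $g_p$, and by $J\subset\{1,\dots,N\}$ the set of those $j$ for which the spin structure along $\gamma_j$ is \emph{trivial}, i.e., has holonomy $+1$. B\"ar \cite{Bar} proved that the spectrum of $D_0$ is discrete if $J=\emptyset$ (see also Moroianu \cite{Mo}), and equals $\RR$ otherwise. For hyperbolic metrics he also showed that $D_p$ has $\frac{4\Lambda}{\pi}\sum_{j\in J}\log(1/\ell_j)+O(1)$ eigenvalues in $(-\Lambda,\Lambda)$.

The finer results known to us all assume $J=\emptyset$. Pf\"affle \cite{Pf} proved that the eigenvalues converge. Anghel \cite{An} placed the resolvent in a cusp-surgery calculus, a special case of the calculus of Albin, Rochon and Sher \cite{ARS}. She deduced that the spectral projectors are smooth in $t$, and that the trace of the relative resolvent of $D^2$ lies in $\mathcal C^\infty+t^2\log t\,\mathcal C^\infty$. Stan \cite{St} proved that the spin Selberg zeta function $Z$ converges after rescaling. Recently Anghel, Moroianu and Stan \cite{AMS} expanded $\frac{d}{ds}\frac1{2s-1}\frac{Z'}{Z}$, allowing for a term $t^4\log t$. They left open whether $Z$ itself is better than continuous at $t=0$. We address the following problem:
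\begin{quote}
Determine the resolvent, the spectrum and the determinant of $D_p$ to all orders at $p=0$, for every spin structure.
\end{quote}

\subsection*{Key analytic point}
On a collar, $D_p$ splits into Fourier modes in $y$. The zero mode is present only for $j\in J$, and it destroys the invertibility of the normal operator on which \cite{An} rests. However, it is just a free wave crossing a tube of length $2\log(1/t_j)+O(1)$. Its only singular effect is the factor $t_j^{-2i\lambda}$, which we treat as an independent variable. Every other mode is governed by a Riccati equation with coefficients polynomial in $x$ and $t_j^2$. We show that its bounded solution is smooth in these two variables, without any blow-up. This is why no logarithms appear.

\subsection*{Idea of the solution}
We close up each collar into a thin torus, where the resolvent and the determinant can be computed. We then exchange the necks of two surfaces by means of a matrix of cut-off functions, as in relative index theory (see e.g.\ Bunke \cite{Bu}). If this matrix is a product of triangular ones, we obtain an exact gluing formula for determinants, whose correction term is the Fredholm determinant of a smoothing operator. It is a variant, with overlapping pieces, of the formula of Burghelea, Friedlander and Kappeler \cite{BFK}, and it resembles the scattering formula for Casimir energies \cite{KK}.

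Locating eigenvalues by matching scattering solutions is a familiar method for long cylindrical necks \cite{HMM,PW,Gr}. For the scalar Laplacian on degenerating hyperbolic surfaces, Schulze \cite{Sch} used approximate scattering matrices to prove convergence of the renormalized Selberg zeta function off the critical line, extending work of Wolpert \cite{Wo}.

\subsection*{Main results}
We call a function of $(\lambda,p)$ \emph{regular} if it is smooth up to the boundary of $P$ and holomorphic in $\lambda$. We write $t^{-2i\lambda}$ for the tuple $(t_j^{-2i\lambda})_{j\in J}$. The classes of kernels in the next statement are described in Definition \ref{kernels}.

\begin{theorem}\label{thmres}
For every pinching process and every spin structure there exists a polynomial $F(\lambda,p,z)$ in $z=(z_j)_{j\in J}$, of degree at most $2$ in each $z_j$, with coefficients regular on a neighborhood of $\CC\times\{0\}$ in $\CC\times P$, having the following properties.
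\begin{itemize}
\item[$i)$] For $p\in P^\circ$, the zeros of $\lambda\mapsto F(\lambda,p,t^{-2i\lambda})$ are the eigenvalues of $D_p$, with multiplicities.
\item[$ii)$] Every point $(\lambda_0,0)\in\CC\times P$ has a neighborhood in which, for $p\in P^\circ$ and $\lambda\notin\Spec D_p$,
\begin{equation}\label{resformula}
(D_p-\lambda)^{-1}=Q+\sum_{j\in J}W_j+\frac{H}{F(\lambda,p,t^{-2i\lambda})}.
\end{equation}
Here $Q$ is of cusp type, $W_j$ is the explicit kernel \eqref{Wj}, and $H$ is residual.
\item[$iii)$] The function $F(\lambda,0,0)$ has no zeros with $\Im\lambda>0$. Its real zeros are the $L^2$ eigenvalues of $D_0$.
\end{itemize}
\end{theorem}

The polynomial $F$ is the determinant of the Dirac operator, up to an explicit factor.

\begin{theorem}\label{thmdet}
Set $c_j=-\frac16$ for $j\in J$ and $c_j=\frac1{12}$ for $j\notin J$, and let
\[
E(\lambda,p)=\prod_{j=1}^N\exp\Big(\frac{\pi c_j}{t_j}-\pi t_j\big(\lambda^2+\tfrac1{12}\big)\Big)\prod_{j\in J}t_j^{2i\lambda}.
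\]
On the domain of $F$, for $p\in P^\circ$, the zeta-regularized determinant is given by
\[
\det(D_p^-D_p^+-\lambda^2)=E(\lambda,p)\,F(\lambda,p,t^{-2i\lambda}).
\]
\end{theorem}

Even for $J=\emptyset$, these results go beyond \cite{An}.

\begin{corollary}\label{cordiscrete}
Assume $J=\emptyset$, and let $p$ be close to $0$.
\begin{itemize}
\item[$i)$] If $\lambda\notin\Spec D_0$, then $(D_p-\lambda)^{-1}$ is the sum of an operator of cusp type and a flat kernel, up to and including the boundary of $P$. The spectral projector of $D_p$ on a bounded interval with endpoints outside $\Spec D_0$ is a flat kernel.
\item[$ii)$] For $k\geq3$, $\lambda\notin\Spec D_0$ and $\mu,\mu_0\notin\Spec D_0^2$, the traces
\[
\Tr(D_p-\lambda)^{-k},\qquad\Tr\big((D_p^2-\mu)^{-1}-(D_p^2-\mu_0)^{-1}\big)
\]
extend smoothly from $P^\circ$ to the boundary.
\end{itemize}
\end{corollary}

Part $i)$ contains \cite[Theorems 1 and 2]{An}, see Remark \ref{calculus}, and extends them to independent rates. Part $ii)$ replaces the finite regularity of \cite[Corollaries 5 and 6]{An} by smoothness in $t$. If the metrics depend smoothly on $t^2$, so do the traces.

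For $J\neq\emptyset$ we can locate the individual eigenvalues counted by B\"ar. Let $\zz$ be the diagonal matrix of size $2|J|$ in which every $z_j$ appears twice.

\begin{corollary}\label{corcontinuous}
Assume $J\neq\emptyset$, and let $I\subset\RR$ be a compact interval containing no $L^2$ eigenvalue of $D_0$. Near $I\times\{0\}$ there is a regular matrix $S(\lambda,p)$, unitary for real $\lambda$ and equal at $p=0$ to the scattering matrix of $D_0$, such that for $p\in P^\circ$
\[
\dim\ker(D_p-\lambda)=\dim\ker\big(1-\zz S(\lambda,p)\big),\qquad z=t^{-2i\lambda}.
\]
If $J=\{j\}$, then $S=e^{i\vartheta}\operatorname{Id}$ on $I$, with $\vartheta(\lambda,p)$ real and smooth. The eigenvalues in $I$ are then double, and they are those numbers
\[
\mathcal L(2\pi lh,h,p),\qquad l\in\ZZ,\quad h=\frac1{2\log(1/t_j)},
\]
which lie in $I$. The function $\mathcal L(\xi,h,p)=\xi-h\vartheta(\xi,p)+O(h^2)$ is defined for $\xi$ near $I$ and is smooth up to $h=0$ and $p=0$.
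\end{corollary}

Finally, let $X$ be hyperbolic of genus $g\geq2$. The spin Selberg zeta function is the entire continuation of
\[
Z(s)=\prod_\eta\prod_{m\geq0}\big(1-\varepsilon(\eta)e^{-(s+m)\ell(\eta)}\big),
\]
where $\eta$ runs over the oriented primitive closed geodesics and $\varepsilon(\eta)=\pm1$ is the spin holonomy. Fix a pants decomposition, with Fenchel--Nielsen lengths $\ell_j$ and twist angles $\theta_j$, and a point at which exactly $\ell_1,\dots,\ell_N$ vanish. Let $p$ consist of $\ell_1^2,\dots,\ell_N^2$ and of the other Fenchel--Nielsen coordinates, centered at this point.

\begin{corollary}\label{corselberg}
There exist functions $A_\nu(s,p)$, regular on a neighborhood of $\CC\times\{0\}$, such that
\[
Z(\tfrac12+s)=\prod_{j=1}^N\exp\Big(\frac{2\pi^2c_j}{\ell_j}+\frac{\ell_j}2\big(s^2-\tfrac1{12}\big)\Big)\sum_{\nu\in\{-1,0,1\}^J}A_\nu(s,p)\prod_{j\in J}\ell_j^{2s\nu_j}.
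\]
Moreover $A_{(-1,\dots,-1)}(s,0)\neq0$ for $\Re s>0$. In particular, if $J=\emptyset$, then $Z(s)\exp\big(-\sum_j\pi^2/6\ell_j\big)$ is smooth in the Fenchel--Nielsen coordinates up to the boundary, for every $s\in\CC$.
\end{corollary}

The last assertion settles the question left open in \cite{AMS}; the boundary value is the limit found in \cite{St}. For $J\neq\emptyset$ the formula holds also on the critical line and to the left of it. Smoothness in Theorem \ref{thmdet} cannot be improved to analyticity (Remark \ref{notanalytic}). All our statements are locally uniform in $\lambda$; we claim no uniformity as $|\lambda|\to\infty$.

\section{The Dirac operator near the pinched curves}
We identify the spinor bundles of the metrics $g_p$ as in \cite{BG}, and rescale by the square root of the ratio of area forms, so that all $D_p$ act in one Hilbert space. On the collars the area form is $dx\,dy$ for every $p$.

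Consider more generally a metric $q^{-1}dx^2+q\,dy^2$ with $q=q(x)>0$, and set
\[
\rho=\sqrt q,\qquad d\sigma=dx/q,\qquad dr=dx/\rho,\qquad u=\sigma-\sigma'=\int_{x'}^x\frac{d\xi}{q(\xi)} .
\]
Primes always refer to the second variable of a kernel. In the frame $(\rho\partial_x,\rho^{-1}\partial_y)$, a spinor is a sum of modes $\rho^{-1/2}v(x)e^{iky}$ with $v\in\CC^2$. Here $k\in\ZZ$ if the spin structure is trivial along the circles, and $k\in\ZZ+\frac12$ otherwise. By \cite[Lemma 1]{Bar}, the Dirac operator acts on $v\in L^2(dr)$ as
\[
D^{(k)}=\frac1\rho\begin{pmatrix}0&-\partial_\sigma-k\\ \partial_\sigma-k&0\end{pmatrix}.
\]
The substitution $(v_1,v_2)\mapsto(v_2,-v_1)$ conjugates $D^{(k)}$ to $D^{(-k)}$.

Let $e_\pm=(1,\pm i)^{\mathsf T}/\sqrt2$. On multiples of $e_\pm$, the operator $D^{(0)}$ is $\mp i\partial_r$. Hence $D^{(0)}-\lambda$ has the Green function
\[
G_0=i\,e^{i\lambda|r-r'|}\,e_\pm e_\pm^*\qquad\text{for }\pm(x-x')>0
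\]
with respect to $dr'$. On a collar, $q=x^2+t^2$ and $te^{\pm r}=\rho\pm x$, so that
\begin{equation}\label{G0}
G_0=i(\rho\pm x)^{i\lambda}(\rho'\pm x')^{-i\lambda}e_\pm e_\pm^*=i(\rho\mp x)^{-i\lambda}(\rho'\mp x')^{i\lambda}e_\pm e_\pm^* .
\end{equation}
Let $\chi,\tilde\chi$ be cut-off functions on the collar, equal to $1$ near $x=0$, and let $\phi\in\mathcal C_c^\infty(\RR)$ equal $1$ near $0$. For $j\in J$ we define the \emph{waves} $\psi_{j,\pm}$ and the kernel $W_j$ by
\begin{equation}\label{Wj}
\psi_{j,\pm}=\chi\,\rho^{-1/2}(\rho\mp x)^{-i\lambda}e_\pm,\qquad
W_j=\frac{\chi(x)\tilde\chi(x')}{2\pi\sqrt{\rho\rho'}}\,\big(1-\phi(u)\big)\,G_0 .
\end{equation}
Since $(\rho+x)(\rho-x)=t_j^2$, a wave is regular on one side of $\gamma_j$, and it is $t_j^{-2i\lambda}$ times a regular spinor on the other side.

\begin{definition}\label{kernels}
$i)$ A family of operators is of \emph{cusp type} if it is a sum of the following terms. The first is a regular family of classical pseudodifferential operators of order $-1$, with kernels supported in a fixed compact subset of $(X\setminus\gamma)^2$. In addition, each collar contributes a kernel
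\[
\chi(x)\tilde\chi(x')(\rho\rho')^{-1/2}\,(\kappa_0+\rho'\kappa_1)(u,y-y').
\]
The distributions $\kappa_0,\kappa_1$ on $\RR_u\times S^1$ (antiperiodic if $j\notin J$) depend smoothly on $(x',p)$ and holomorphically on $\lambda$. They are classical conormal of order $-1$ at the origin, and all their derivatives decay exponentially as $|u|\to\infty$.

$ii)$ A regular family of smooth sections over $X$ or $X\times X$ is \emph{flat} if it vanishes to infinite order wherever $t_j=0$ and a space variable lies on $\gamma_j$.

$iii)$ A kernel is \emph{residual} if it is a polynomial in $t^{-2i\lambda}$ whose coefficients are finite sums of flat kernels, of tensor products of a wave and a flat section (in either order), and of tensor products of two waves with regular coefficients. In the second variable, waves are transposed.
\end{definition}

\begin{remark}\label{calculus}
Let $t_1=\dots=t_N=p$. On the double space of \cite{An}, $u$ is a fiber coordinate on the cusp front face, and $(\rho\rho')^{1/2}$ is locally a defining function for that face. Moreover, $|u|$ dominates the inverse defining functions of the faces $\mathrm{ff_b}$, $\mathrm{Br_1}$, $\mathrm{Br_2}$ (compare the proof of Lemma \ref{separated}). Hence operators of cusp type belong to $\Psi_{\mathrm{cp}}^{-1,-1,0}(X)$, while flat kernels belong to $\Psi_{\mathrm{cp}}^{-\infty,-\infty,0}(X)$. We make no use of that calculus below.
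\end{remark}

\section{The model torus and the Riccati equation}
Fix $\Lambda>0$; from now on $|\lambda|<\Lambda$. Choose a smooth, even, $12$-periodic function $q_0$, positive outside $12\ZZ$, with $q_0(\xi)=\xi^2$ for $|\xi|\leq5$. Set
\[
q=\delta^2q_0(x/\delta)+t^2,\qquad x\in\RR/12\delta\ZZ,\quad0\leq t\leq\delta .
\]
We fix $\delta<a/6$ so small that $|q_x|\leq\frac12$ and $16\Lambda^2q\leq1$, and we only consider those $p$ for which all $t_j\leq\delta$. Constants may depend on $\Lambda$ and $\delta$.

The \emph{model torus} $Y_j$ carries the metric $q^{-1}dx^2+q\,dy^2$ with $t=t_j$. Its spin structure is that of $\gamma_j$ in the $y$ direction, and antiperiodic in the $x$ direction. Thus $Y_j$ agrees with the collar of $\gamma_j$ on $|x|\leq5\delta$. We write
\[
T=\oint d\sigma,\qquad L=\oint dr .
\]

On the universal cover $x\in\RR$, for every $\epsilon>0$ we have, uniformly in $t>0$,
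\begin{equation}\label{slow}
\Big|\int_{\sigma'}^{\sigma}q_x\,d\sigma\Big|=|\log q(x)-\log q(x')|\leq\epsilon|u|+C_\epsilon .
\end{equation}
Indeed, let $\epsilon$ be small. Then $|q_x|\leq2\sqrt q\leq\epsilon$ wherever $q\leq\epsilon^2/4$. So $\log\min(q,\epsilon^2/4)$ is $\epsilon$-Lipschitz in $\sigma$, and it differs from $\log q$ by a bounded function.

For $k>0$, the function $v=e^{k\sigma+\lambda\int n\,dx}(1,\rho n)^{\mathsf T}$ solves $D^{(k)}v=\lambda v$ if and only if
\begin{equation}\label{riccati}
qn_x+\big(2k+\tfrac12q_x\big)n=-\lambda(1+qn^2).
\end{equation}

\begin{proposition}\label{propriccati}
For $k\geq\frac12$ and $t>0$, equation \eqref{riccati} has a unique periodic solution $n=n_k$ with $\sup|n|\leq\Lambda/k$. It is holomorphic in $\lambda$, and it extends to a smooth function of $(x,t^2)$ up to $t=0$. The function $n_k+\lambda/2k$ and each of its derivatives in $(x,t^2)$ are uniformly $O(k^{-2})$.
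\end{proposition}

\begin{proof}
We have $2k+\frac12q_x\geq\frac32k$. By the maximum principle, the operator on the left of \eqref{riccati} is invertible on periodic functions, and its inverse has norm at most $2/(3k)$ in the supremum norm. Since $q\Lambda^2/k^2\leq\frac14$, equation \eqref{riccati} is a fixed point problem for a contraction of the ball $\sup|n|\leq\Lambda/k$, with constant $\frac13$. The solution is holomorphic in $\lambda$, smooth for $t>0$, and satisfies
\begin{equation}\label{small}
|\lambda qn|\leq k/4,\qquad q\sup|n|^2\leq1/4 .
\end{equation}

Put $\tau=t^2$, so that $q_\tau=1$. We show that $f=\partial_x^m\partial_\tau^ln$ is $O(1/k)$, by induction on $m+l$ and, for fixed $m+l$, on $l$. Differentiating \eqref{riccati} gives
\[
\partial_\sigma f+bf=h,\qquad b=2k+(m+\tfrac12)q_x+2\lambda qn .
\]
Here $h$ is a polynomial, independent of $k$, in $\lambda$, in derivatives of $q$, in derivatives of $n$ of order less than $m+l$, and (if $l>0$) in $\partial_x^{m+1}\partial_\tau^{l-1}n$. So $h$ is bounded by the induction hypothesis. By \eqref{small}, and by \eqref{slow} with $(m+\frac12)\epsilon=\frac14$,
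\[
\Big|\exp\Big(-\int_{\sigma'}^\sigma b\,d\sigma\Big)\Big|\leq C_m\,e^{-k(\sigma-\sigma')}\qquad\text{for }\sigma\geq\sigma'.
\]
As $f$ is periodic, $f(\sigma)=\int_{-\infty}^\sigma\exp\big(-\int_{\sigma'}^\sigma b\big)h(\sigma')\,d\sigma'=O(1/k)$.

All derivatives being bounded, $n$ extends smoothly to $\tau=0$. The last claim follows from $2kn+\lambda=-qn_x-\frac12q_xn-\lambda qn^2$.
\end{proof}

Since $q$ is even, $\tilde n(x)=n(-x)$ yields a second solution. For $k>0$ we thus have the basis
\begin{equation}\label{floquet}
v^+=e^{k\sigma+\lambda\int n\,dx}\binom1{\rho n},\qquad v^-=e^{-k\sigma-\lambda\int\tilde n\,dx}\binom{\rho\tilde n}1 .
\end{equation}
For every $k\neq0$, the monodromy of $D^{(k)}-\lambda$ around the torus therefore has the eigenvalues $e^{\pm(|k|T+I_k)}$, where
\begin{equation}\label{Ik}
I_k=\lambda\oint n_{|k|}\,dx=-\frac{6\delta\lambda^2}{|k|}+O(k^{-2}),\qquad|I_k|\leq\frac{|k|T}4 .
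\end{equation}
The $O$-estimate holds with all derivatives in $t^2$. In particular, the non-zero modes of $Y_j$ have no eigenvalues in $|\lambda|<\Lambda$.

\section{The model resolvent}
By \eqref{floquet}, on the universal cover the decaying Green function of $D^{(k)}-\lambda$, $k>0$, is
\begin{equation}\label{Gk}
G_k(x,x')=-\frac{\exp\big(-ku-\lambda\int_{x'}^x\tilde n\,d\xi\big)}{1-(qn\tilde n)(x')}\binom{\rho\,\tilde n(x)}{1}\begin{pmatrix}1&\rho'n(x')\end{pmatrix}\qquad\text{for }x>x',
\end{equation}
and $G_k(x,x')=G_k(x',x)^{\mathsf T}$ for $x<x'$. We obtain $G_{-k}$ by conjugation. The kernel
\[
G=\frac1{2\pi\sqrt{\rho\rho'}}\sum_ke^{ik(y-y')}G_k
\]
inverts $D-\lambda$ from both sides on compactly supported spinors. The sum includes $k=0$ when $j\in J$.

\begin{lemma}\label{separated}
Let $k\neq0$ and $c>0$, and let $\rho_{\min}$ be the minimum of $\rho$ between $x'$ and $x$. There is $c'>0$ such that, for $|x-x'|\geq c$, every derivative in $(x,x',t^2)$ of $(\rho\rho')^{-1/2}G_k$ is
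\[
O\Big(\exp\big(-c'|k|(\rho_{\min}^{-1}+|x-x'|)\big)\Big).
\]
If instead $x,x'$ stay in a compact subset of $(0,12\delta)$, then every derivative of $G_k$ in $t^2$ is bounded uniformly in $k$.
\end{lemma}

\begin{proof}
The function $\rho$ is bounded and Lipschitz in $x$, uniformly in $t$. Hence $\rho\leq C\rho_{\min}$ on an interval between $x'$ and $x$ of length comparable to $\rho_{\min}$. This gives $|u|\geq c_1(\rho_{\min}^{-1}+|x-x'|)$. Consequently all derivatives of $u$, of $\rho^{\pm1/2}$, of $\rho'^{\pm1/2}$ and of $\int_{x'}^x\tilde n$ are bounded by powers of $|u|$. By \eqref{small}, the exponential in \eqref{Gk} is at most $e^{-3|ku|/4}$, and the denominator is at least $\frac34$ in modulus. So each derivative is $O(e^{-|ku|/2})$. In the second case, the derivatives of $u$ in $t^2$ are $O(|u|)$, and the powers of $|ku|$ are absorbed by the exponential.
\end{proof}

\begin{lemma}\label{cusptype}
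Let $\chi,\tilde\chi$ be supported in $|x|<5\delta$. Then $\chi G\tilde\chi$ is of cusp type if $j\notin J$, and $\chi G\tilde\chi-W_j$ is of cusp type if $j\in J$.
\end{lemma}

\begin{proof}
Write $x=\xi(u)$, where $\xi$ is the integral curve of $q\partial_x$ starting at $x'$. It is smooth in $(u,x',t^2)$ up to $t=0$, and so is
\[
\mu=\frac\rho{\rho'}=\exp\Big(\frac12\int_0^uq_x(\xi(s))\,ds\Big).
\]
The derivatives of $\xi$ in $(x',t^2)$ satisfy equations $\partial_uf=q_x(\xi)f+h$, with $h$ polynomial in lower derivatives. By \eqref{slow} and induction, all derivatives of $\xi$ and $\mu$ are $O(e^{\epsilon|u|})$ for every $\epsilon>0$.

Let $\kappa(u,\eta)=\frac1{2\pi}\sum_ke^{ik\eta}G_k$. Substitute $\rho=\rho'\mu$ in \eqref{Gk} and $r-r'=\rho'\int_0^u\mu$ in $G_0$, and separate the even and odd parts in $\rho'$. This gives $\kappa=\kappa_0+\rho'\kappa_1$, where $\kappa_0,\kappa_1$ are distributions depending smoothly on $(x',t^2)$. By Proposition \ref{propriccati}, the contribution of the non-zero modes is smooth for $u\neq0$ and decays exponentially with all derivatives.

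Let $\mathcal D$ be the flat Dirac operator in $(u,\eta)$, and $\delta_0$ the point mass at the origin. The equation $(\mathcal D-\lambda\rho'\mu)\kappa=\delta_0$ holds for both signs of $\rho'$. Therefore
\[
\mathcal D\kappa_0-\lambda q(x')\mu\,\kappa_1=\delta_0,\qquad\mathcal D\kappa_1-\lambda\mu\,\kappa_0=0 .
\]
This is an elliptic system depending smoothly on $(x',t^2,\lambda)$. Applying a parametrix, we see that $\kappa_0,\kappa_1$ are smooth families of classical conormal distributions of order $-1$. If $j\in J$, subtracting $\frac1{2\pi}(1-\phi(u))G_0$ removes the non-decaying term and changes nothing near $u=0$.
\end{proof}

We now cut the zero modes along $\gamma$. A spinor on the complement of $\gamma$, in $X$ or in $Y=\bigsqcup_jY_j$, which solves $(D-\lambda)\varphi=0$ near $\gamma$ is called \emph{admissible} if its non-zero modes extend smoothly across $\gamma_j$ when $t_j>0$, and are square integrable when $t_j=0$. Near $\gamma_j$, $j\in J$, its zero mode has the form
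\begin{equation}\label{amplitudes}
\rho^{-1/2}\Big(\alpha_{j,\pm}(\rho+|x|)^{i\lambda}e_\pm+\beta_{j,\mp}(\rho+|x|)^{-i\lambda}e_\mp\Big)\qquad\text{for }\pm x>0 .
\end{equation}
This defines the \emph{incoming} and \emph{outgoing amplitudes} $\alpha,\beta\in\CC^{2|J|}$. For $p\in P^\circ$, comparison at $x=0$ shows that $\varphi$ is smooth across $\gamma$ if and only if
\begin{equation}\label{matching}
\alpha=\zz\beta,\qquad z=t^{-2i\lambda}.
\end{equation}

Define the \emph{outgoing resolvent} $\Ro$ on $Y$ as follows. On the mode $k\neq0$ its kernel is $\sum_{l\in\ZZ}(-1)^lG_k(x+12\delta l,x')$. On the zero mode it is $G_0$, with $x,x'\in(0,12\delta)$.

\begin{lemma}\label{outgoing}
Let $\mathcal K=\{|x|\geq\delta\}\subset Y$. The compression of $\Ro$ to $L^2(\mathcal K)$ is a regular family of bounded operators, whose kernel is smooth and regular on $\{x\neq x'\}$. For $h\in L^2(\mathcal K)$, the admissible solutions of $(D_Y-\lambda)\varphi=h$ are
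\begin{equation}\label{general}
\varphi=\Ro h+\Phi\alpha,\qquad\text{with outgoing amplitude}\quad\beta=\Gamma h+\cc\,\alpha .
\end{equation}
The maps $\Phi:\CC^{2|J|}\to\mathcal C^\infty(\mathcal K)$ and $\Gamma:L^2(\mathcal K)\to\CC^{2|J|}$ are regular. The matrix $\cc$ is regular and diagonal, with entries $-t_j^{2i\lambda}e^{i\lambda L_j}$, each appearing twice.
\end{lemma}

\begin{proof}
For the non-zero modes, regularity follows from Lemma \ref{separated}, which also shows that those of $\Ro h$ decay rapidly at $\gamma_j$ if $t_j=0$. There is no admissible homogeneous solution in a non-zero mode. This follows from \eqref{Ik} if $t_j>0$, and from the exponential growth of $v^\pm$ as $\sigma\to\pm\infty$ if $t_j=0$.

The zero mode of $\Ro h$ has no incoming amplitude. Let $\Gamma h$ be its outgoing amplitude, and let $\Phi\alpha$ be the zero-mode solution with incoming amplitude $\alpha$. Measure $r$ from $x=0^+$. Then $r+\log t$ and $L-r+\log t$ are smooth in $t^2$ on $\mathcal K$, because they equal $\log(\rho+|x|)$ on the two respective sides of $\gamma_j$. This gives the regularity of all terms. A wave going once around the torus is multiplied by $-e^{i\lambda L}$, which gives $\cc$.
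\end{proof}

\section{The determinant of the model torus}
For a closed spin surface $M$, let $\Delta_M(\lambda)=\det(D^-D^+-\lambda^2)$. We use the following standard facts. The function $\Delta_M$ is entire, it depends smoothly on the metric, and its zeros are the eigenvalues of $D$ with multiplicities. The heat kernel of $D^-D^+$ at time $s$ equals $\frac1{4\pi s}-\frac{K_M}{24\pi}+O(s)$ on the diagonal, where $K_M$ is the Gauss curvature. Moreover,
\begin{gather}
\partial_\lambda^3\log\Delta_M=-2\Tr(D-\lambda)^{-3},\label{third}\\
\log\Delta_M(is)=\frac{\Area M}{4\pi}s^2(1-\log s^2)-\frac{\chi(M)}{12}\log s^2+o(1)\qquad\text{as }s\to\infty.\label{larges}
\end{gather}

\begin{proposition}\label{torusdet}
There is a nowhere vanishing function $\omega_Y$, regular for $|\lambda|<\Lambda$ and $p$ near $0$, such that for $p\in P^\circ$
\[
\Delta_Y(\lambda)=\omega_Y(\lambda,p)\,E(\lambda,p)\prod_{j\in J}(1+e^{i\lambda L_j})^2 .
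\]
\end{proposition}

\begin{proof}
We treat one torus $Y_j$. Terms with index $k=0$ are present only if $j\in J$.

\textbf{Step 1.} The metric is $\rho^2(d\sigma^2+dy^2)$, and $D$ is invertible. For the flat metric $d\sigma^2+dy^2$, Kronecker's limit formula \cite{RS} gives the determinant $e^{c_jT}\prod_k(1+e^{-|k|T})^2$. By the conformal covariance of $D$ and the heat expansion above, a variation $2\dot f\,g$ of the metric changes $\log\Delta(0)$ by $\frac1{12\pi}\int\dot f\,K_M\,dA$. Integrating, we obtain the Polyakov formula, with correction term $\frac1{24\pi}\int|\nabla\log\rho|^2dA$. Thus
\begin{equation}\label{polyakov}
\Delta_{Y_j}(0)=\exp\Big(c_jT+\frac1{48}\oint\frac{q_x^2}q\,dx\Big)\prod_k(1+e^{-|k|T})^2 .
\end{equation}

\textbf{Step 2.} Let $\mu_{k,l}$ be the eigenvalues of $D^-D^+$ on the mode $k$, and let $b_k=\sum_l\mu_{k,l}^{-1}$. Denote by $\zeta_1$ the finite part at $s=1$ of $\sum_{k,l}\mu_{k,l}^{-s}$. Expanding $(\mu_{k,l}-\lambda^2)^{-s}$ in the definition of the determinant gives
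\[
\Delta_{Y_j}(\lambda)=\Delta_{Y_j}(0)\,e^{-\lambda^2\zeta_1}\prod_ke^{\lambda^2b_k}\prod_l\big(1-\lambda^2/\mu_{k,l}\big).
\]
Let $d_k(\lambda)$ be $2$ plus the trace of the monodromy of $D^{(k)}-\lambda$. It is even and entire of exponential type, and its zeros are the antiperiodic eigenvalues with multiplicities. By Hadamard's theorem, the product over $l$ equals $d_k(\lambda)/d_k(0)$. We have
\[
d_0=e^{-i\lambda L}(1+e^{i\lambda L})^2,\qquad d_k=e^{|k|T+I_k}(1+e^{-|k|T-I_k})^2\quad\text{for }k\neq0 .
\]
In particular, \eqref{Ik} gives $b_k=6\delta/|k|+O(k^{-2})$.

\textbf{Step 3.} Near the diagonal, the kernel $\mathcal G$ of $(D^-D^+)^{-1}$ equals $-\frac1{2\pi}\log\operatorname{dist}+\mathfrak m+o(1)$, for a function $\mathfrak m$ on $Y_j$. The difference $\zeta_1-\int\mathfrak m\,dA$ is a universal multiple of the area, as one sees by subtracting the leading term of the heat kernel in both quantities. The area $24\pi\delta$ does not depend on $t$. The distance from $(x,y)$ to $(x,y+\eta)$ is asymptotic to $\rho\eta$ as $\eta\searrow0$, so
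\[
\sum_kb_ke^{ik\eta}=\int_{Y_j}\mathcal G\big((x,y+\eta),(x,y)\big)\,dx\,dy=\int\mathfrak m\,dA-\oint\log\rho\,dx-12\delta\log\eta+o(1).
\]
Since $\sum_{k\neq0}e^{ik\eta}/|k|=-2\log\eta+\mathrm{const}+o(1)$, we find
\[
\zeta_1=b_0+\sum_{k\neq0}\Big(b_k-\frac{6\delta}{|k|}\Big)+\frac12\oint\log q\,dx+C,
\]
with $C$ independent of $t$.

\textbf{Step 4.} Combining the three steps, $\Delta_{Y_j}(\lambda)$ equals
\[
d_0\exp\Big(c_jT+\frac1{48}\oint\frac{q_x^2}qdx-\frac{\lambda^2}2\oint\log q\,dx-C\lambda^2+\sum_{k\neq0}\Big(I_k+\frac{6\delta\lambda^2}{|k|}\Big)\Big)\prod_{k\neq0}(1+e^{-|k|T-I_k})^2 .
\]
Integrate explicitly over $|x|\leq5\delta$. Modulo functions analytic in $t^2$ near $0$, we obtain
\[
T\equiv\frac\pi t,\qquad\oint\frac{q_x^2}q\,dx\equiv-4\pi t,\qquad\oint\log q\,dx\equiv2\pi t,\qquad L\equiv-2\log t .
\]
These terms produce the factors of $E$. The series is smooth in $t^2$ by \eqref{Ik}. The last product never vanishes, and it differs from $1$ by a function vanishing to infinite order at $t=0$.
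\end{proof}

\begin{remark}\label{notanalytic}
Take for $X$ the model torus with $J=\emptyset$ and $p=t^2$. The metric is analytic in $p$. By \eqref{polyakov}, $\Delta_X(0)/E(0,p)$ is a non-vanishing analytic function times $\prod_k(1+e^{-|k|T})^2$. Hence it is not analytic at $p=0$.
\end{remark}

\section{The Gluing Theorem}
Add to $q$, on every collar, a fixed smooth function which is non-negative, supported in $|x|<\delta$, and positive at $x=0$. This turns $X$ and $Y$ into families $\hat X$ and $\hat Y$ of closed surfaces, with the same areas, which are smooth and non-degenerate up to $p=0$. Let $w\geq0$ be smooth and supported in $\{|x|<\delta\}$, and set
\[
A_1=D_{\hat X}-iw,\qquad A_0=D_{\hat Y}-iw,\qquad R_1=(A_1-\lambda)^{-1},\qquad R_2=(D_Y-\lambda)^{-1}.
\]
We say that $w$ is \emph{adapted} to $\lambda_0$ if $A_0-\lambda_0$ and $A_1-\lambda_0$ are invertible at $p=0$. In that case $R_1$ is a regular family of classical pseudodifferential operators near $(\lambda_0,0)$.

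If $\lambda_0\notin\RR$, then $w=0$ is adapted. If $\lambda_0\in\RR$, then any $w$ which is non-zero on each collar is adapted. Indeed, a null spinor satisfies $\int w|\varphi|^2=0$, so it is an eigenspinor of the Dirac operator vanishing on an open subset of each component. It is zero by unique continuation.

Choose $\chi_1,\chi_2,\chi_3\in\mathcal C_c^\infty(-5\delta,5\delta)$, equal to $1$ near $[-\delta,\delta]$, with $\chi_l=1$ near the support of $\chi_{l+1}$. We use them on all the collars. The matrix
\[
U=\begin{pmatrix}1&\chi_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\chi_2&1\end{pmatrix}\begin{pmatrix}1&\chi_3\\0&1\end{pmatrix}
\]
is the identity for $|x|\geq5\delta$, and maps $(\varphi_1,\varphi_2)$ to $(\varphi_2,-\varphi_1)$ for $|x|\leq\delta$. In between, the four surfaces coincide. So $U$ is an isomorphism from pairs of spinors on $(\hat X,Y)$ to pairs of spinors on $(X,\hat Y)$. Computing $U^{-1}dU$, we get
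\begin{equation}\label{conjugation}
U^{-1}(D_p\oplus A_0)U=\begin{pmatrix}A_1&V_1\\V_2&D_Y\end{pmatrix},\qquad V_1=\cl(d\chi_1+d\chi_3),\quad V_2=-\cl(d\chi_2),
\end{equation}
where $\cl$ is Clifford multiplication. The supports of $V_1$ and $V_2$ are disjoint. Hence, for $p\in P^\circ$, the operator
\[
K=V_1R_2V_2R_1
\]
is smoothing.

\begin{theorem}[The Gluing Theorem]\label{gluing}
For $p\in P^\circ$ and $\lambda$ outside the spectra of the four operators,
\begin{equation}\label{traceid}
\Tr(D_p-\lambda)^{-3}+\Tr(A_0-\lambda)^{-3}-\Tr R_1^3-\Tr R_2^3=-\tfrac12\partial_\lambda^3\log\det(1-K).
\end{equation}
If $w=0$, then $\Delta_X\Delta_{\hat Y}=\Delta_{\hat X}\Delta_Y\det(1-K)$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the resolvent of the block operator in \eqref{conjugation}. By the Schur complement formula, $1-K$ is invertible and
\[
\mathcal R_{11}-R_1=R_1(1-K)^{-1}K,\qquad\mathcal R_{22}-R_2=R_2V_2R_1(1-K)^{-1}V_1R_2 .
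\]
Both operators are trace class, since $K$ and $V_2R_1V_1$ are smoothing. We have $\partial_\lambda K=KR_1+V_1R_2^2V_2R_1$. So the sum of the two traces is
\[
\Tr\big((1-K)^{-1}\partial_\lambda K\big)=-\partial_\lambda\log\det(1-K).
\]
Differentiate twice more, and use that $\frac12\partial_\lambda^2\mathcal R=\mathcal R^3$ is trace class. This proves \eqref{traceid}.

Let $w=0$. By \eqref{third} and \eqref{traceid}, the quotient of the two sides of the second formula is the exponential of a polynomial in $\lambda$. Take $\lambda=is$ with $s\to\infty$. The terms in \eqref{larges} cancel, so $\Delta_X\Delta_{\hat Y}/(\Delta_{\hat X}\Delta_Y)\to1$. Choose a function $\theta$ equal to $1$ near the support of $V_2$ and to $0$ near that of $V_1$. Then
\[
K=-V_1R_2\cl(d\theta)R_2V_2R_1 .
\]
Each of the three resolvents tends to $0$ in the Schatten norm of order $3$, so $K\to0$ in trace norm. The quotient therefore tends to $1$, and is identically $1$.
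\end{proof}

\section{The secular function and the scattering matrix}
Let $w$ be adapted to $\lambda_0$, where $|\lambda_0|<\Lambda$, and let $(\lambda,p)$ be close to $(\lambda_0,0)$. By Lemma \ref{outgoing}, $K_0=V_1\Ro V_2R_1$ is a regular family of smoothing operators. For \emph{arbitrary} $z\in\CC^J$, consider on $L^2(\hat X)\oplus\CC^{2|J|}$ the operator
\[
\mathcal M=\begin{pmatrix}1-K_0&-V_1\Phi\\-\zz\Gamma V_2R_1&1-\zz\cc\end{pmatrix},
\]
and set $f(\lambda,p,z)=\det\mathcal M$ and $f_0=f(\lambda,p,0)=\det(1-K_0)$. The determinant and the adjugate $(\det\mathcal M)\mathcal M^{-1}$ are entire functions of the trace class operator $\mathcal M-1$, see \cite{Si}. Each $z_j$ multiplies an operator of rank at most $2$. So $f$ and $f\mathcal M^{-1}$ are polynomials in $z$ with regular coefficients, and $f$ has degree at most $2$ in each $z_j$.

Let $\mathcal H(\lambda,p)$ be the space of admissible solutions of $(D_p-\lambda)\varphi=0$ on $X\setminus\gamma$. Denote by $\mathbf 1$ the characteristic function of $X\setminus\{|x|<\delta\}$.

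\begin{proposition}\label{secular}\leavevmode
\begin{itemize}
\item[$i)$] We have $f_0(\lambda,p)=0$ if and only if $\mathcal H(\lambda,p)$ contains a non-zero element with $\alpha=0$. Where $f_0\neq0$, the map $\alpha:\mathcal H(\lambda,p)\to\CC^{2|J|}$ is bijective, the \emph{scattering matrix} defined by $\beta=S\alpha$ is regular, and
\begin{equation}\label{factor}
f=f_0\det(1-\zz S).
\end{equation}
\item[$ii)$] For $p\in P^\circ$,
\begin{equation}\label{fK}
f(\lambda,p,t^{-2i\lambda})=\det(1-K)\prod_{j\in J}(1+e^{i\lambda L_j})^2 .
\end{equation}
The zeros of this function are the eigenvalues of $D_p$, with multiplicities.
\item[$iii)$] For $p\in P^\circ$, the operator $f(\lambda,p,t^{-2i\lambda})\,\mathbf 1(D_p-\lambda)^{-1}\mathbf 1$ is a polynomial in $t^{-2i\lambda}$ whose coefficients are regular families of bounded operators.
\end{itemize}
\end{proposition}

\begin{proof}
Let $h=\mathbf 1h$ and $(h_1,h_2)=U^{-1}(h,0)$. Since $A_0-\lambda$ is invertible, \eqref{conjugation} identifies the admissible solutions of $(D_p-\lambda)\varphi=h$ with the solutions of
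\[
(A_1-\lambda)\varphi_1+V_1\varphi_2=h_1,\qquad V_2\varphi_1+(D_Y-\lambda)\varphi_2=h_2
\]
in which $\varphi_2$ is admissible. Here $\varphi=\varphi_2$ near $\gamma$. Put $\xi=V_1\varphi_2$ and $\tilde h=h_2-V_2R_1h_1$. By \eqref{general}, the system is equivalent to
\begin{equation}\label{solution}
\varphi_1=R_1(h_1-\xi),\qquad\varphi_2=\Ro(\tilde h+V_2R_1\xi)+\Phi\alpha,\qquad(1-K_0)\xi-V_1\Phi\alpha=V_1\Ro\tilde h,
\end{equation}
and then $\beta=\Gamma\tilde h+\Gamma V_2R_1\xi+\cc\alpha$.

For $h=0$ this proves the first claims of $i)$, with
\[
S=\cc+\Gamma V_2R_1(1-K_0)^{-1}V_1\Phi .
\]
The Schur complement of $1-K_0$ in $\mathcal M$ is $1-\zz S$, whence \eqref{factor}.

Now let $z=t^{-2i\lambda}$. Adding the condition \eqref{matching} to \eqref{solution} gives $\mathcal M(\xi,\alpha)=(V_1\Ro\tilde h,\zz\Gamma\tilde h)$. Together with Lemma \ref{outgoing}, this proves $iii)$.

In the same way, \eqref{general} and \eqref{matching} give $R_2=\Ro+\Phi(1-\zz\cc)^{-1}\zz\Gamma$ on $L^2(\mathcal K)$. So the Schur complement of $1-\zz\cc$ in $\mathcal M$ is $1-K$. Since $\det(1-\zz\cc)=\prod_{j\in J}(1+e^{i\lambda L_j})^2$, we obtain \eqref{fK}. The zeros of this product are the eigenvalues of $D_Y$ in $|\lambda|<\Lambda$, with multiplicities, while $A_0$ and $A_1$ have no eigenvalues near $\lambda_0$. Comparing the poles in \eqref{traceid} completes the proof of $ii)$.
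\end{proof}

\begin{lemma}\label{zeros}
For real $\lambda$, every element of $\mathcal H(\lambda,p)$ satisfies $|\alpha|=|\beta|$. The function $f_0(\cdot,0)$ does not vanish for $\Im\lambda>0$, its real zeros are the $L^2$ eigenvalues of $D_0$, and all its zeros are isolated.
\end{lemma}

\begin{proof}
Apply Green's formula on $X\setminus\{|x|<\epsilon\}$ and let $\epsilon\to0$. The boundary terms of the non-zero modes cancel if $t_j>0$, and tend to $0$ by \eqref{solution} if $t_j=0$. For real $\lambda$, the zero modes contribute a non-zero multiple of $|\alpha|^2-|\beta|^2$. This proves the first claim.

Let $p=0$, and let $\varphi\in\mathcal H(\lambda,0)$ have $\alpha=0$. If $\Im\lambda>0$, then $\varphi\in L^2$ by \eqref{amplitudes}, so $\varphi=0$ because $D_0$ is self-adjoint. If $\lambda$ is real, then $\beta=0$, and again $\varphi\in L^2$. Conversely, for real $\lambda$ a non-zero expression \eqref{amplitudes} is not square integrable, so an $L^2$ eigenspinor has $\alpha=0$. Now apply Proposition \ref{secular} $i)$.

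Finally, for fixed $w$, the function $f_0(\cdot,0)$ is holomorphic on the disc $|\lambda|<\Lambda$ minus finitely many eigenvalues of $A_0$ and $A_1$. This set is connected and meets the upper half-plane.
\end{proof}

\section{The determinant and the family of resolvents}

\begin{proof}[Proof of Theorem \ref{thmdet} and of Theorem \ref{thmres} $i)$, $iii)$]
Given $\lambda_0\in\CC$, choose $\Lambda>|\lambda_0|$ and an adapted $w$. By Proposition \ref{secular} $ii)$, for $p\in P^\circ$ close to $0$ the function
\[
\omega(\lambda,p)=\frac{\Delta_X(\lambda)}{E(\lambda,p)\,f(\lambda,p,t^{-2i\lambda})}
\]
is holomorphic and has no zeros in a fixed disc around $\lambda_0$. We claim that $\omega$ and $1/\omega$ are regular near $(\lambda_0,0)$.

If $w=0$, then Theorem \ref{gluing}, Proposition \ref{torusdet} and \eqref{fK} give $\omega=\omega_Y\Delta_{\hat X}/\Delta_{\hat Y}$, and the claim follows. In general, \eqref{factor} shows that
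\begin{equation}\label{canonical}
\omega f_0=\frac{\Delta_X}{E\det(1-\zz S)}\Big|_{z=t^{-2i\lambda}} .
\end{equation}
The right-hand side does not depend on $\Lambda$, $\delta$, $w$ or the cut-offs, since $S$ is defined by $\mathcal H(\lambda,p)$. Denote by $\omega^\circ$ and $f_0^\circ$ the functions obtained from the choice $w=0$. By Lemma \ref{zeros}, there is a small circle around $\lambda_0$ such that $w=0$ is adapted to all its points, and on which $f_0(\cdot,0)$ and $f_0^\circ(\cdot,0)$ do not vanish. Near this circle, $\omega=\omega^\circ f_0^\circ/f_0$ and its inverse are regular. By Cauchy's formula they are regular inside the circle, which proves the claim.

Set $F=\omega f$ near $(\lambda_0,0)$. On a dense set we have $F=\omega f_0\det(1-\zz S)$, which by \eqref{canonical} is independent of all choices. So the local definitions agree, and $F$ is defined on a neighborhood of $\CC\times\{0\}$. Theorem \ref{thmdet} holds by construction. Assertions $i)$ and $iii)$ follow from Proposition \ref{secular} $ii)$ and Lemma \ref{zeros}.
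\end{proof}

\begin{proof}[Proof of Theorem \ref{thmres} $ii)$]
Write $R=(D_p-\lambda)^{-1}$, and consider the parametrices
\[
\mathcal P=(1-\chi_3)R_1(1-\chi_2)+\chi_1G\chi_2,\qquad\mathcal P'=(1-\chi_2)R_1(1-\chi_3)+\chi_2G\chi_1,
\]
where $G$ is summed over the collars. By Lemma \ref{cusptype}, $\mathcal P=Q+\sum_{j\in J}W_j$ with $Q$ of cusp type. We have $(D_p-\lambda)\mathcal P=1+B$ and $\mathcal P'(D_p-\lambda)=1+B'$, where
\[
B=-\cl(d\chi_3)R_1(1-\chi_2)+\cl(d\chi_1)G\chi_2,\qquad B'=(1-\chi_2)R_1\cl(d\chi_3)-\chi_2G\cl(d\chi_1).
\]
In each of these four terms the two cut-offs have disjoint supports. The terms containing $R_1$ are therefore flat. So are the non-zero modes of the terms containing $G$, by Lemma \ref{separated}. By \eqref{G0}, the zero modes are sums of tensor products of a wave and a regular section supported in $\delta<|x|<5\delta$. Thus $B$ and $B'$ are residual, $B=\mathbf 1B$, and $B'=B'\mathbf 1$.

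From $R=\mathcal P-RB$ and $R=\mathcal P'-B'R$ we get
\[
R=\mathcal P-\mathcal P'B+B'RB .
\]
The kernel $\mathcal P'B$ is residual. Indeed, near $\gamma$ its first variable is separated from the support of $B$, so Lemma \ref{separated} and \eqref{G0} apply again. On compact subsets of $X\setminus\gamma$, these results and Lemma \ref{cusptype} show that $\mathcal P'$ is a regular family of pseudodifferential operators, plus regular smooth kernels multiplied by the $t_j^{-2i\lambda}$.

Finally, $F\,B'RB=\omega\,B'(f\,\mathbf 1R\mathbf 1)B$ is residual by Proposition \ref{secular} $iii)$. Hence \eqref{resformula} holds with $H=F\,(B'RB-\mathcal P'B)$.
\end{proof}

\section{Spectral projectors, traces and eigenvalues}

\begin{proof}[Proof of Corollary \ref{cordiscrete}]
For $J=\emptyset$, residual kernels are flat, and $F$ does not involve $z$. The space $\mathcal H(\lambda,p)$ is the eigenspace of $D_p$, also for boundary points $p$, and the spectrum is discrete \cite{Bar,Mo}. By Proposition \ref{secular} $i)$, the zero set of $F(\cdot,p)$ is $\Spec D_p$.

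Let $p$ be a boundary point. The smooth spinors supported away from the curves with $t_j(p)=0$ form a core for $D_p$, on which $D_{p'}\to D_p$ as $p'\to p$. So the resolvents converge strongly for $\lambda\notin\RR$. Hence \eqref{resformula} holds at $p$ for such $\lambda$, and by continuity for real $\lambda\notin\Spec D_p$. Integrate \eqref{resformula} over small circles around the eigenvalues of $D_0$ in the given interval. The holomorphic term $Q$ drops out, and the integral of $H/F$ is flat. This proves $i)$.

The function $\log E$ is affine in $\lambda^2$. By Theorem \ref{thmdet} and \eqref{third}, the first trace in $ii)$ equals $-\partial_\lambda^k\log F/(k-1)!$. Since $F$ is even in $\lambda$, it is a regular function of $\mu=\lambda^2$. The second trace equals $2(\partial_\mu\log F)(\mu_0)-2(\partial_\mu\log F)(\mu)$. Both expressions are smooth up to the boundary.
\end{proof}

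\begin{proof}[Proof of Corollary \ref{corcontinuous}]
By Lemma \ref{zeros} and Proposition \ref{secular} $i)$, the matrix $S$ is regular near $I\times\{0\}$, and unitary for real $\lambda$. At $p=0$ it maps the incoming amplitudes of the generalized eigenspinors of $D_0$ to the outgoing ones, so it is the scattering matrix. The formula for the multiplicity follows from \eqref{matching}.

Let $J=\{j\}$, $p\in P^\circ$ and $\lambda\in\RR$. The spinor bundle of a surface carries a parallel antilinear map $\mathcal J$ which commutes with Clifford multiplication, hence with $D_p$, and satisfies $\mathcal J^2=-1$. It preserves $\mathcal H(\lambda,p)$ and exchanges the lines spanned by $e_+$ and $e_-$. For $|z|=1$, the condition $\alpha=z\beta$ says that the zero mode is multiplied across $\gamma_j$ by $\operatorname{diag}(\zeta,\bar\zeta)$ in the basis $e_\pm$, where $\zeta=zt_j^{2i\lambda}$. This matrix commutes with $\mathcal J$. So $\ker(1-zS)$ has a quaternionic structure, and its dimension is even.

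The unitary $2\times2$ matrix $S$ is therefore scalar, $S=e^{i\vartheta}\operatorname{Id}$. By continuity this also holds on the boundary of $P$. The eigenvalue equation becomes $\lambda+h\vartheta(\lambda,p)\in2\pi h\ZZ$. We take for $\mathcal L(\cdot,h,p)$ the inverse of $\lambda\mapsto\lambda+h\vartheta(\lambda,p)$.
\end{proof}

\section{The Selberg zeta function}
We first check that the Fenchel--Nielsen construction is smooth in the \emph{squared} lengths. A similar construction, with the lengths as parameters, appears in \cite[Section 1]{Sch}.

\begin{lemma}\label{FN}
With the parameter $p$ of Corollary \ref{corselberg}, the hyperbolic metrics near $p=0$ can be represented by a pinching process with $t_j=\ell_j/2\pi$.
\end{lemma}

\begin{proof}
A pair of pants with boundary lengths $\ell_1,\ell_2,\ell_3\geq0$ is the double of a right-angled hexagon, in which a side of length $0$ is an ideal vertex. In the hyperboloid model, the three seams have unit normals $\nu_1,\nu_2,\nu_3$ with $\langle\nu_i,\nu_j\rangle=-\cosh(\ell_k/2)$ for $\{i,j,k\}=\{1,2,3\}$. This Gram matrix is smooth in the $\ell_k^2$, and it has signature $(2,1)$ even if some lengths vanish. So the normals can be chosen smooth in the $\ell_k^2$. The same holds for the non-zero vectors
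\[
\Omega_k=\pm\frac{t_k}{\sinh\pi t_k}\,\nu_i\times\nu_j,\qquad\langle\Omega_k,\Omega_k\rangle=t_k^2 .
\]
For suitable signs, the collar coordinate $x$ is $\langle\Omega_k,\cdot\rangle$, and $\partial_y$ is the Killing field $\pm\Omega_k\times\cdot$. We measure $y$ from a seam. Thus the coordinates in which the metric takes the form \eqref{metric} are smooth in the $\ell_k^2$.

Remove the regions $|x|<a/2$ around the pinched curves, with $a$ small. Double the truncated hexagons, and glue along the remaining curves, shifting $y$ by the twist angles. We obtain a smooth family of compact surfaces with boundary. On one side of each pinched curve, shift $y$ by $\theta_j$ as well. By Ehresmann's theorem the family can be trivialized, compatibly with the coordinates $(x,y)$ near the boundary. Gluing back the collars \eqref{metric} gives the pinching process.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corselberg}]
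On a closed hyperbolic spin surface, the Selberg trace formula gives
\[
Z(\tfrac12+s)=\Xi(s)\det(D^-D^++s^2),
\]
see Sarnak \cite{Sa} and Bolte and Stiepan \cite{BS}. The factor $\Xi$ depends only on the genus. It is the product of the exponential of a polynomial and of the power $4g-4$ of the Barnes $G$-function at $1+s$. In particular, $\Xi$ is entire and has no zeros for $\Re s>0$.

By Lemma \ref{FN}, we may apply Theorem \ref{thmdet} with $\lambda=is$ and $t_j=\ell_j/2\pi$. Then $t_j^{-2i\lambda}=(\ell_j/2\pi)^{2s}$. The function $A_\nu$ is the coefficient of $\prod_{j\in J}z_j^{\nu_j+1}$ in $F(is,p,z)$, multiplied by $\Xi(s)\prod_{j\in J}(2\pi)^{-2s\nu_j}$. The non-vanishing of $A_{(-1,\dots,-1)}(s,0)$ follows from Theorem \ref{thmres} $iii)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ARS} P. Albin, F. Rochon, D. Sher, \emph{Resolvent, heat kernel, and torsion under degeneration to fibered cusps}, Mem. Amer. Math. Soc. 269 (2021).
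\bibitem{An} C. Anghel, \emph{On the Dirac spectrum on degenerating Riemannian surfaces}, arXiv:2409.05616.
\bibitem{AMS} C. Anghel, S. Moroianu, R. Stan, \emph{Asymptotics of the Selberg Zeta function on the spin moduli space}, arXiv:2606.27152.
\bibitem{Bar} C. B\"ar, \emph{The Dirac operator on hyperbolic manifolds of finite volume}, J. Differential Geom. 54 (2000), 439--488.
\bibitem{BS} J. Bolte, H.-M. Stiepan, \emph{The Selberg trace formula for Dirac operators}, J. Math. Phys. 47 (2006), 112104.
\bibitem{BG} J.-P. Bourguignon, P. Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992), 581--599.
\bibitem{Bu} U. Bunke, \emph{A K-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. 303 (1995), 241--279.
\bibitem{BFK} D. Burghelea, L. Friedlander, T. Kappeler, \emph{Meyer--Vietoris type formula for determinants of elliptic differential operators}, J. Funct. Anal. 107 (1992), 34--65.
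\bibitem{Gr} D. Grieser, \emph{Spectra of graph neighborhoods and scattering}, Proc. London Math. Soc. 97 (2008), 718--752.
\bibitem{HMM} A. Hassell, R. Mazzeo, R. Melrose, \emph{Analytic surgery and the accumulation of eigenvalues}, Comm. Anal. Geom. 3 (1995), 115--222.
\bibitem{KK} O. Kenneth, I. Klich, \emph{Casimir forces in a T-operator approach}, Phys. Rev. B 78 (2008), 014103.
\bibitem{Mo} S. Moroianu, \emph{Weyl laws on open manifolds}, Math. Ann. 340 (2008), 1--21.
\bibitem{PW} J. Park, K. P. Wojciechowski, \emph{Adiabatic decomposition of the $\zeta$-determinant and scattering theory}, Michigan Math. J. 54 (2006), arXiv:math/0111046.
\bibitem{Pf} F. Pf\"affle, \emph{Eigenvalues of Dirac operators for hyperbolic degenerations}, Manuscripta Math. 116 (2005), 1--29.
\bibitem{RS} D. B. Ray, I. M. Singer, \emph{Analytic torsion for complex manifolds}, Ann. of Math. 98 (1973), 154--177.
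\bibitem{Sa} P. Sarnak, \emph{Determinants of Laplacians}, Comm. Math. Phys. 110 (1987), 113--120.
\bibitem{Sch} M. Schulze, \emph{On the resolvent of the Laplacian on functions for degenerating surfaces of finite geometry}, J. Funct. Anal. 236 (2006), 120--160.
\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{St} R. Stan, \emph{The Selberg trace formula for spin Dirac operators on degenerating hyperbolic surfaces}, Doc. Math. 30 (2025), 1--39.
\bibitem{Wo} S. A. Wolpert, \emph{Asymptotics of the spectrum and the Selberg zeta function on the space of Riemann surfaces}, Comm. Math. Phys. 112 (1987), 283--315.
\end{thebibliography}

\end{document}
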